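\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\step}[2]{\par\medskip\noindent\textit{Step #1: #2. ---}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\Cyl}{\mathcal C}
\newcommand{\ocl}{\omega^{\mathsf{cl}}}
\newcommand{\NCH}{\mathcal{NC}_{H^2}}
\newcommand{\NCL}{\mathcal{NC}_{L^2}}
\newcommand{\eu}{\mathrm e}
\newcommand{\iu}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}

\title{Null-controllable states of the half-heat equation:\\ a direct approach}
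\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hartmann and Koenig proved that the initial states of the half-heat equation on the circle that can be steered to zero from an interval are the same for all control times. Their argument combines an observability inequality with a separation of singularities in Bergman spaces. We give a short proof that uses neither. For the equation projected on nonnegative frequencies, a trajectory that reaches zero lifts to a solution of an inhomogeneous Cauchy--Riemann equation supported in the control region, and this solution can be cut off in time. The resulting control in time $\tau$ is explicit, and its cost as $\tau\to0$ has the optimal order $\tau^{-1/2}$ in place of $\tau^{-3/2}$. The same idea recovers their necessary condition and their sufficient condition for null-controllability, closes the gap between the two, and treats the unprojected equation without Friedrichs' inequality.
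\end{abstract}

\section{Introduction}

\subsection{Setting}
We identify $\T=\R/2\pi\Z$ with the boundary of the unit disk $\D$ and give it the measure $\mathrm dx/2\pi$. The operators $|D|$ and $S(t)$ multiply the $n$th Fourier coefficient by $|n|$ and by $\eu^{-|n|t}$. The projection on the frequencies $n\ge0$ is $P_+$, and $P_-=I-P_+$. An element $h$ of $H^2=P_+L^2(\T)$ is also viewed as the holomorphic function $\sum_{n\ge0}\widehat h(n)z^n$ on $\D$.

The control region $\omega\subset\T$ is a measurable set that differs from its closure $\ocl$ by a null set; any interval qualifies. By a \emph{strict interval} we mean a nonempty open interval with $\ocl\ne\T$. A \emph{control in time $T$} is a function $u\in L^2((0,T)\times\omega)$, which we always extend by zero to the half-cylinder $\Cyl=(0,\infty)\times\T$. Following~\cite{HK}, we study the $L^2$ system
\begin{equation}\label{eq-L2}
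(\partial_t+|D|)f=u,\qquad f(0)=f_0\in L^2(\T),
\end{equation}
and the $H^2$ system
\begin{equation}\label{eq-H2}
(\partial_t+|D|)f=P_+u,\qquad f(0)=f_0\in H^2.
\end{equation}
Each has a unique solution $f\in C([0,\infty);L^2(\T))$, given by Duhamel's formula.

\begin{definition}
A control $u$ in time $T$ \emph{steers $f_0$ to $0$} if $f(T)=0$, in which case $f(t)=0$ for all $t\ge T$. The states $f_0$ that admit such a control form a vector space, written $\NCL(\omega,T)$ for~\eqref{eq-L2} and $\NCH(\omega,T)$ for~\eqref{eq-H2}.
\end{definition}

\subsection{Overview of the results}
Our main purpose is to give a short proof of the first main result of Hartmann and Koenig~\cite[Theorem~1.3]{HK}, together with its quantitative form~\cite[Theorem~2.2]{HK}.

\begin{theorem}\label{th-main}
For all $T,\tau>0$, we have $\NCH(\omega,T)=\NCH(\omega,\tau)$. More precisely, if $u$ steers $f_0\in H^2$ to $0$ in time $T$, then some control $u_\tau$ steers $f_0$ to $0$ in time $\tau$ and satisfies
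\begin{equation}\label{eq-cost}
\|u_\tau\|\le\|u\|+\tau^{-1/2}\big(\|f_0\|+\sqrt T\,\|u\|\big).
\end{equation}
The order $\tau^{-1/2}$ as $\tau\to0$ is optimal for every nonzero $f_0\in\NCH(\omega,T)$.
\end{theorem}

In~\cite{HK}, $\omega$ is an interval and the bound is $C\max(1,\tau^{-3/2})$. From now on we write $\NCH(\omega)$.

Here is the idea. If we multiply a trajectory $f$ by a cutoff $\chi(t)$, we create a source term $\chi'f$, and we need this term to be the projection of a function supported in $\omega$. Now, on $H^2$, the nonlocal operator $\partial_t+|D|$ coincides with the Cauchy--Riemann operator
\[
L=\partial_t-\iu\partial_x .
\]
We add negative frequencies to $f$ so as to obtain a solution $v$ of $Lv=u$ that vanishes for $t\ge T$. Away from $\omega$ this solution is holomorphic, so it vanishes there at all times. Thus $f=P_+v$ with $v$ supported in $\omega$, as needed. The complete proof is in Sections~\ref{sec-lift} and~\ref{sec-time}. Besides Fourier series, it uses only Weyl's lemma and the identity theorem.

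The rest of the article shows that the other principal theorems of~\cite{HK} also come from this construction. The initial value $g=v(0)$ gives the necessary conditions of~\cite[Theorems~1.4 and~1.5]{HK}.

\begin{theorem}\label{th-nec}
If $f_0\in\NCH(\omega)$, there is $g\in L^2(\T)$ such that
\begin{equation}\label{eq-N}
f_0=P_+g,\qquad \supp g\subset\ocl,\qquad \sum_{n<0}|n|\,|\widehat g(n)|^2<\infty.
\end{equation}
If $\ocl\ne\T$, the first two conditions determine $g$. Moreover, $f_0$ then extends holomorphically to $(\C\cup\{\infty\})\setminus\ocl$, with $f_0(\infty)=0$ and $\int_{|z|>1}|f_0'|^2\dd A<\infty$.
\end{theorem}

One more condition makes~\eqref{eq-N} sufficient. It concerns the sector $\Sigma=\{\rho\eu^{\iu x}:0<\rho<1,\ x\notin\ocl\}$.

\begin{theorem}\label{th-char}
Let $\omega$ be a strict interval and $f_0\in H^2$. Then $f_0\in\NCH(\omega)$ if and only if~\eqref{eq-N} holds for some $g\in L^2(\T)$ and
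\begin{equation}\label{eq-S}
\int_\Sigma|f_0'|^2\dd A<\infty.
\end{equation}
\end{theorem}

This characterization is not in~\cite{HK}. It implies the sufficient condition~\cite[Theorem~1.7]{HK} and the description of regular states~\cite[Corollary~1.9]{HK}. Let $d(x)$ be the distance in $\T$ from $x$ to the endpoints of $\omega$.

\begin{corollary}\label{th-suff}
Let $\omega$ be a strict interval.
\begin{enumerate}
\item If $f_0$ and $g$ satisfy~\eqref{eq-N} and $\int_\omega|g|^2/d<\infty$, then $f_0\in\NCH(\omega)$.
\item A state $f_0\in H^2\cap W^{1/2,2}(\T)$ belongs to $\NCH(\omega)$ if and only if $f_0=P_+g$ for some $g\in W^{1/2,2}(\T)$ supported in $\ocl$.
\end{enumerate}
\end{corollary}

We also recover the criterion of~\cite[Theorem~1.10]{HK}, stated on $\Omega_T=\{\eu^{t+\iu x}:0<t<T,\ x\in\omega\}$.

\begin{theorem}\label{th-poisson}
Let $\omega$ be a strict interval and $g\in L^2(\omega)$. Let $U$ be the Poisson extension to $\Omega_T$ of the function equal to $zg(z)$ on $\omega$ and to $0$ on the rest of $\partial\Omega_T$. Then $P_+g\in\NCH(\omega)$ if and only if $\partial_zU\in L^2(\Omega_T)$.
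\end{theorem}

For the $L^2$ system, the Laplacian takes the place of $L$. This proves~\cite[Corollary~1.12]{HK} directly, with a cost estimate, and leads to a constructive proof of~\cite[Theorem~1.11]{HK}.

\begin{theorem}\label{th-L2-time}
The space $\NCL(\omega,T)$ is independent of $T$. Each of its elements can be steered to $0$ in time $\tau$ by a control of norm at most $C\max(1,\tau^{-3/2})$, with $C$ independent of $\tau$.
\end{theorem}

\begin{theorem}\label{th-link}
Let $\omega$ be a strict interval and $f_0\in L^2(\T)$. Then $f_0\in\NCL(\omega,T)$ if and only if both $P_+f_0$ and $P_+\overline{f_0}$ belong to $\NCH(\omega)$.
\end{theorem}

No result of~\cite{HK} is used in our proofs. The corollaries on density and on analytic states that are drawn there from these theorems are not repeated here.

\subsection{Discussion and examples}
It is left open in~\cite[\S1.3]{HK} whether~\eqref{eq-N} is sufficient, and whether the condition of Corollary~\ref{th-suff}(1) is necessary. Theorem~\ref{th-char} shows that both answers are negative.

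Let $\omega$ be a strict interval, and let $\mu$ be a M\"obius map sending $\D$ to the upper half-plane and $\omega$ to $(0,\infty)$. Then $w=s+\iu\theta=\log\mu(z)$ maps the complement of $\ocl$ in the Riemann sphere onto the strip $0<\theta<2\pi$, and $\D$ onto $0<\theta<\pi$. The limit $s\to-\infty$ corresponds to the endpoint $\zeta=\mu^{-1}(0)$, near which $|z-\zeta|\asymp\eu^s$. For $\alpha\in\{\pi/4,3\pi/4\}$, set
\[
F(w)=\frac{\exp(-\iu(w-\iu\alpha)^2/100)}{1+\eu^{(w-\iu\pi)/4}},\qquad f_0(z)=F(w(z))-F(w(\infty)).
\]
Uniformly on the closed strip, $F$ and $F'$ decay exponentially as $s\to+\infty$, while
\[
|F|\asymp\eu^{s(\theta-\alpha)/50},\qquad |F'|\asymp|s|\,\eu^{s(\theta-\alpha)/50}\qquad\text{as }s\to-\infty .
\]
On $\D$ we get $|f_0|\lesssim|z-\zeta|^{-\alpha/50}$, so $f_0\in H^2$. On $|z|>1$, the function $f_0$ is bounded, vanishes at infinity, and has a finite Dirichlet integral, by conformal invariance. Hence~\eqref{eq-N} holds, with $g$ the inner boundary value of $f_0$ minus the outer one. On $\omega$ we have $g=F(s)-F(s+2\pi\iu)$, which tends to infinity at $\zeta$. So $\int_\omega|g|^2/d=\infty$.

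Near $\zeta$, the sector $\Sigma$ corresponds to $\theta_*(s)<\theta<\pi$, where $\theta_*(s)\to\pi/2$ as $s\to-\infty$. Therefore~\eqref{eq-S} holds for $\alpha=\pi/4$ and fails for $\alpha=3\pi/4$. The first state is null-controllable although it violates the condition of Corollary~\ref{th-suff}(1). The second satisfies~\eqref{eq-N} and is not null-controllable.

\subsection{Bibliographical comments}
\paragraph{The half-heat equation}
The equation $(\partial_t+(-\Delta)^\alpha)f=u$ on a bounded domain is null-controllable for $\alpha>1/2$; see Miller~\cite{Miller} and Micu and Zuazua~\cite{MZ}. Koenig~\cite{Koenig} showed that this fails for $\alpha=1/2$ on the circle. His proof uses the holomorphy of free solutions in $\eu^{-t+\iu x}$, which is also the starting point of~\cite{HK} and of this article.

\paragraph{Earlier proofs}
The only earlier proof of Theorem~\ref{th-main} that we know of is that of~\cite{HK}. It turns null-controllability, by duality, into the boundedness of a functional on a Bergman space. Test functions are then split by a quantitative form of the separation of singularities of Hartmann and Orsoni~\cite{HO}, which is proved with a cutoff followed by the solution of a $\bar\partial$-problem. Finally, the functional is extended to each piece by density of polynomials. We keep the idea of a cutoff, but apply it to the trajectory. Its error term is then an admissible control and needs no correction.

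In~\cite{HK}, the sufficient condition relies on Carleson measures, Theorem~\ref{th-poisson} on the boundary behaviour of conformal maps, and Theorem~\ref{th-link} on an inequality of Friedrichs~\cite{Friedrichs}. None of these is needed below.

\paragraph{Related ideas}
Cutting off a solution and reading the error as a control is a standard device in control theory. Passing to an elliptic equation in one more variable is familiar from Lebeau and Robbiano~\cite{LR}. Theorem~\ref{th-char} is a close relative of the description of the Cauchy transforms of a Bergman space as the Dirichlet space of the complementary domain. That description is due to Napalkov and Yulmukhametov~\cite{NY} for smooth domains; see Merenkov~\cite{Merenkov} for quasidisks. We do not use it, and rely instead on the classical reflection formula of Lichtenstein and Hestenes~\cite{Hestenes} in one variable.

\subsection{Notations}
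\begin{center}
\begin{tabular}{ll}
$\|\cdot\|$ & norm of $L^2(\T)$ or of $L^2(\Cyl)$, according to the argument\\
$\widehat v(t,n)$ & $n$th Fourier coefficient of $v(t)$\\
$m_n$ & $\|\widehat u(\cdot,n)\|_{L^2(0,\infty)}$ for a control $u$, so that $\sum_n m_n^2=\|u\|^2$\\
$L,\ \Delta$ & $\partial_t-\iu\partial_x$ and $\partial_t^2+\partial_x^2$, taken in the sense of distributions on $\Cyl$\\
$J$ & $\T\setminus\ocl$\\
$W^{k,2},\ \mathrm dA$ & Sobolev spaces, area measure\\
$\lesssim,\ \asymp$ & inequality, two-sided inequality, up to constant factors
\end{tabular}
\end{center}
\emph{Weyl's lemma}~\cite[\S4.4]{Hormander} says that a distribution annihilated by $L$ on an open set is a holomorphic function of $x+\iu t$ there, and that one annihilated by $\Delta$ is a harmonic function.

\section{The \texorpdfstring{$H^2$}{H2} problem}

\subsection{Lifting a trajectory}\label{sec-lift}

\begin{definition}
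A \emph{lift in time $T$} is a function $v\in C([0,\infty);L^2(\T))$ that vanishes outside $[0,T]\times\ocl$ and satisfies $Lv\in L^2(\Cyl)$.
\end{definition}

\begin{prop}\label{th-lift}
A control $u$ steers $f_0\in H^2$ to $0$ in time $T$ if and only if $u=Lv$ for a lift $v$ in time $T$ with $P_+v(0)=f_0$. This lift can be chosen with $\sup_t\|v(t)\|\le\|f_0\|+\sqrt T\,\|u\|$.
\end{prop}

\begin{proof}
If $v$ is such a lift, then $u=Lv$ is a control in time $T$. Since $L=\partial_t+|D|$ on nonnegative frequencies, $f=P_+v$ solves~\eqref{eq-H2}, and $f(T)=0$ by continuity. Conversely, suppose that $u$ steers $f_0$ to $0$ in time $T$, and let $f$ be the trajectory.

\step{1}{Construction}
We solve $Lv=u$ forward in time for $n\ge0$ and backward in time for $n<0$. That is, we set $v(t)=S(t)f_0+r(t)$, where
\begin{equation}\label{eq-r}
\widehat r(t,n)=
\begin{cases}
\displaystyle\int_0^t\eu^{-n(t-s)}\,\widehat u(s,n)\dd s,& n\ge0,\\[3mm]
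\displaystyle-\int_t^\infty\eu^{-|n|(s-t)}\,\widehat u(s,n)\dd s,& n<0.
\end{cases}
\end{equation}
The exponentials are at most $1$, so $|\widehat r(t,n)|\le\sqrt T\,m_n$. Hence the Fourier series of $r(t)$ converges in $L^2(\T)$ uniformly in $t$, and $v$ is continuous and obeys the stated bound. Differentiating gives $(\partial_t+n)\widehat v(t,n)=\widehat u(t,n)$ for every $n\in\Z$, which means $Lv=u$. By Duhamel's formula, $P_+v=f$. For $t\ge T$ we have $f(t)=0$, and $P_-v(t)=0$ by~\eqref{eq-r}, so $v(t)=0$.

\step{2}{Support}
Let $I$ be an open interval disjoint from $\ocl$. On the half-strip $(0,\infty)\times I$ we have $Lv=0$, so $v$ is holomorphic there by Weyl's lemma. It vanishes for $t>T$, hence on the whole half-strip. By continuity in $t$, $v(t)=0$ on $I$ for every $t\ge0$.
\end{proof}

\subsection{Changing the control time}\label{sec-time}

\begin{proof}[Proof of Theorem~\ref{th-main}]
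Let $v$ be the lift given by Proposition~\ref{th-lift}, and let $v_\tau=(1-t/\tau)_+\,v$. Then $v_\tau(0)=v(0)$, and $v_\tau$ is a lift in time $\tau$, because
\[
Lv_\tau=\mathbf 1_{t<\tau}\Big(\Big(1-\frac t\tau\Big)u-\frac v\tau\Big).
\]
So $u_\tau=Lv_\tau$ steers $f_0$ to $0$ in time $\tau$. Its norm is at most $\|u\|+\tau^{-1/2}\sup_t\|v(t)\|$, which gives~\eqref{eq-cost}.

For optimality, choose $n\ge0$ with $\widehat{f_0}(n)\ne0$. Any control $u$ that steers $f_0$ to $0$ in time $\tau$ satisfies $\widehat{f_0}(n)=-\int_0^\tau\eu^{ns}\,\widehat u(s,n)\dd s$. Hence $\|u\|\ge\tau^{-1/2}\eu^{-n\tau}|\widehat{f_0}(n)|$.
\end{proof}

\subsection{Description of the null-controllable states}

\begin{proof}[Proof of Theorem~\ref{th-nec}]
Take $g=v(0)$, with $v$ the lift constructed above. The first two conditions in~\eqref{eq-N} hold. For $n<0$, formula~\eqref{eq-r} and the Cauchy--Schwarz inequality give $2|n|\,|\widehat g(n)|^2\le m_n^2$, whence the third.

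For any $g\in L^2(\T)$ supported in $\ocl$, the Cauchy transform
\begin{equation}\label{eq-cauchy}
\frac1{2\pi}\int_\omega\frac{g(y)}{1-z\eu^{-\iu y}}\dd y=
\begin{cases}
\sum_{n\ge0}\widehat g(n)z^n,&|z|<1,\\
-\sum_{n<0}\widehat g(n)z^n,&|z|>1,
\end{cases}
\end{equation}
is holomorphic off $\ocl$ and vanishes at infinity. Its Dirichlet integral over $|z|>1$ is $\pi\sum_{n<0}|n|\,|\widehat g(n)|^2$. This gives the extension of $f_0$. Finally, if $\ocl\ne\T$ and $P_+g=0$, the transform vanishes on $\D$, hence on the connected complement of $\ocl$, and so $g=0$. This proves uniqueness.
\end{proof}

In the rest of the article, except in Section~\ref{sec-pot}, $\omega=(a,b)$ is a strict interval. Fix a smooth function $\kappa$ on $[0,\infty)$, equal to $1$ near $0$, whose support is short compared with $\omega$ and $J$. For $h\in L^2(\T)$, define $Eh=h$ on $J$ and, for $x\in\omega$,
\[
Eh(x)=\kappa(x-a)\big(3h(2a-x)-2h(3a-2x)\big)+\kappa(b-x)\big(3h(2b-x)-2h(3b-2x)\big).
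\]
The function $Eh$ depends only on $h|_J$, and $h-Eh$ vanishes on $J$. For smooth $h$, the values and first derivatives of $Eh$ match at $a$ and $b$. Therefore
\begin{equation}\label{eq-E}
\|Eh\|_{W^{k,2}(\T)}\lesssim\|h\|_{W^{k,2}(J)},\qquad k=0,1,2.
\end{equation}
We apply $E$ in the variable $x$, so it commutes with $\partial_t$.

\begin{proof}[Proof of Theorem~\ref{th-char}]
We have $S(t)f_0(x)=f_0(\eu^{-t+\iu x})$. By the change of variables $z=\eu^{-t+\iu x}$, condition~\eqref{eq-S} is equivalent to
\begin{equation}\label{eq-S2}
\partial_xS(t)f_0\in L^2((0,\infty)\times J).
\end{equation}

\step{1}{Necessity}
We already have~\eqref{eq-N}. For $n\ne0$, formula~\eqref{eq-r} is a convolution in time with a kernel of $L^1$ norm $1/|n|$. By Young's inequality,
\begin{equation}\label{eq-dr}
\|\partial_xr\|\le\|u\|.
\end{equation}
On $(0,\infty)\times J$ we have $v=0$, that is, $S(t)f_0=-r$. So~\eqref{eq-S2} holds.

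\step{2}{Sufficiency}
Let $G(t)=S(t)g=S(t)f_0+S(t)P_-g$. By Parseval's identity,
\[
\|\partial_tS(t)P_-g\|_{L^2(\Cyl)}^2=\|\partial_xS(t)P_-g\|_{L^2(\Cyl)}^2=\frac12\sum_{n<0}|n|\,|\widehat g(n)|^2<\infty.
\]
Since $LS(t)f_0=0$, it follows that $LG\in L^2(\Cyl)$. With~\eqref{eq-S2}, it also follows that $\partial_tG$ and $\partial_xG$ are square integrable on $(0,\infty)\times J$. By~\eqref{eq-E}, $LEG\in L^2((0,T)\times\T)$. Hence
\[
v=(1-t/T)_+\,(G-EG)
\]
is a lift in time $T$. As $g$ vanishes on $J$, we have $Eg=0$ and $v(0)=g$. Proposition~\ref{th-lift} shows that $Lv$ steers $f_0$ to $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{th-suff}]
(1) We check~\eqref{eq-S}. For $z=\rho\eu^{\iu x}\in\Sigma$, put $\sigma=1-\rho+d(x)$. Any arc from $x$ to a point $y\in\omega$ contains an endpoint of $\omega$, so $|\eu^{\iu y}-z|\gtrsim\sigma+d(y)$. Differentiating~\eqref{eq-cauchy} and using the Cauchy--Schwarz inequality,
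\[
|f_0'(z)|^2\lesssim\Big(\int_\omega\frac{|g(y)|\dd y}{(\sigma+d(y))^2}\Big)^2\lesssim\frac1\sigma\int_\omega\frac{|g(y)|^2\dd y}{(\sigma+d(y))^2}.
\]
The image of the area measure of $\Sigma$ under $z\mapsto\sigma$ is at most $2\sigma\dd\sigma$. Hence
\[
\int_\Sigma|f_0'|^2\dd A\lesssim\int_\omega|g(y)|^2\int_0^\infty\frac{\mathrm d\sigma}{(\sigma+d(y))^2}\dd y=\int_\omega\frac{|g|^2}{d}<\infty.
\]

(2) Here $\int_\D|f_0'|^2\dd A=\pi\sum_{n\ge0}n|\widehat{f_0}(n)|^2$ is finite, so~\eqref{eq-S} is automatic. The last condition in~\eqref{eq-N} then says exactly that $g\in W^{1/2,2}(\T)$.
\end{proof}

\subsection{The criterion by harmonic extension}

\begin{proof}[Proof of Theorem~\ref{th-poisson}]
The conformal coordinates $z=\eu^{t+\iu x}$ identify $\Omega_T$ with the rectangle $Q=(0,T)\times\omega$, and $L=2z\partial_z$. So the condition on $U$ reads $LU\in L^2(Q)$. Let $\lambda_k=k\pi/(b-a)$, and expand $\eu^{\iu x}g(x)=\sum_{k\ge1}c_k\sin\lambda_k(x-a)$ in $L^2(\omega)$. Then
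\begin{equation}\label{eq-U}
U(t,x)=\sum_{k\ge1}c_k\,\frac{\sinh\lambda_k(T-t)}{\sinh\lambda_kT}\,\sin\lambda_k(x-a).
\end{equation}
Indeed, this is the classical solution of the Dirichlet problem when the sum is finite, and at each point of $Q$ both sides depend continuously on $g\in L^2(\omega)$.

\step{1}{Sufficiency}
Extend $U$ by zero outside $Q$. By~\eqref{eq-U}, the extension belongs to $C([0,\infty);L^2(\T))$ and is Lipschitz on $t\ge\varepsilon$ for every $\varepsilon>0$. So if $LU\in L^2(Q)$, then $U$ is a lift. Since $L\eu^{t-\iu x}=0$, the function $\eu^{t-\iu x}U$ is a lift too, and its initial value is $g$. Thus $P_+g\in\NCH(\omega)$.

\step{2}{Necessity}
Let $v$ be the lift of Section~\ref{sec-lift} for $f_0=P_+g$. By the uniqueness in Theorem~\ref{th-nec}, $v(0)=g$. Put $V=\eu^{-t+\iu x}v$, so that $LV\in L^2(Q)$. By~\eqref{eq-dr} and the support of $v$, we have $V\in L^2(\varepsilon,T;W_0^{1,2}(\omega))$ for every $\varepsilon>0$.

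The distribution $\Delta V=(\partial_t+\iu\partial_x)LV$ belongs to $W^{-1,2}(Q)$. The Riesz representation theorem therefore gives $\psi\in W_0^{1,2}(Q)$ with $\Delta\psi=\Delta V$. The function $V-\psi$ is harmonic in $Q$ and belongs to $L^2(\varepsilon,T;W_0^{1,2}(\omega))$, so its $k$th sine coefficient solves $y''=\lambda_k^2y$ on $(0,T)$. It also belongs to $C([0,T];L^2(\omega))$, with values $\eu^{\iu x}g$ at $t=0$ and $0$ at $t=T$, so $y(0)=c_k$ and $y(T)=0$. Hence $V-\psi=U$, and $LU=LV-L\psi\in L^2(Q)$.
\end{proof}

\section{The \texorpdfstring{$L^2$}{L2} problem}

\subsection{Potentials and the control time}\label{sec-pot}
The role of $L$ is now played by the factorization
\begin{equation}\label{eq-fact}
\Delta=(\partial_t+|D|)(\partial_t-|D|).
\end{equation}
Let $X=C([0,\infty);W^{1,2}(\T))\cap C^1([0,\infty);L^2(\T))$. Fix a smooth function $\chi$ on $[0,\infty)$ equal to $1$ near $0$ and to $0$ on $[1,\infty)$.

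\begin{definition}
A \emph{potential in time $T$} is a function $\phi\in X$ that vanishes outside $[0,T]\times\ocl$ and satisfies $\Delta\phi\in L^2(\Cyl)$.
\end{definition}

\begin{prop}\label{th-pot}
A control $u$ steers $f_0\in L^2(\T)$ to $0$ in time $T$ for~\eqref{eq-L2} if and only if $u=\Delta\phi$ for a potential $\phi$ in time $T$ with $\partial_t\phi(0)-|D|\phi(0)=f_0$.
\end{prop}

\begin{proof}
Given $\phi$, the function $f=(\partial_t-|D|)\phi$ solves~\eqref{eq-L2} with $u=\Delta\phi$, by~\eqref{eq-fact}, and $f(T)=0$. Conversely, given a trajectory $f$ that vanishes for $t\ge T$, set
\[
\phi(t)=-\int_t^\infty S(s-t)f(s)\dd s.
\]
Then $(\partial_t-|D|)\phi=f$, so $\Delta\phi=u$. By Duhamel's formula, $|\widehat f(t,n)|\le M_n=|\widehat{f_0}(n)|+\sqrt T\,m_n$. Hence $|n\widehat\phi(t,n)|\le M_n$ and $|\partial_t\widehat\phi(t,n)|\le2M_n$. As $(M_n)\in\ell^2$, we get $\phi\in X$.

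For every open interval $I$ disjoint from $\ocl$, the function $\phi$ is harmonic, hence real-analytic, on $(0,\infty)\times I$. It vanishes for $t>T$, hence on the whole half-strip. So $\phi$ is a potential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-L2-time}]
Let $\phi$ be a potential for $f_0$ in time $T$. The function $\chi(t/\tau)\phi$ agrees with $\phi$ near $t=0$, and
\[
\Delta\big(\chi(t/\tau)\phi\big)=\chi(t/\tau)\Delta\phi+2\tau^{-1}\chi'(t/\tau)\partial_t\phi+\tau^{-2}\chi''(t/\tau)\phi .
\]
Since $\phi(t)$ and $\partial_t\phi(t)$ are bounded in $L^2(\T)$, the right-hand side has norm $\lesssim1+\tau^{-1/2}+\tau^{-3/2}$. So $\chi(t/\tau)\phi$ is a potential for $f_0$ in time $\tau$, with the required cost.
\end{proof}

\subsection{Comparison of the two systems}

\begin{proof}[Proof of Theorem~\ref{th-link}]
Since $|D|$ commutes with complex conjugation, $\NCL(\omega,T)$ is stable under conjugation. Applying $P_+$ to~\eqref{eq-L2} and to its conjugate proves the direct implication. We turn to the converse.

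\step{1}{Reduction}
Take $\beta\in C_c^\infty(\omega)$ with $\widehat\beta(0)=1$. The potential $t\chi(t/T)\beta(x)$ shows that $\beta\in\NCL(\omega,T)$. By the direct implication, we may subtract a multiple of $\beta$ from $f_0$ and assume $\widehat{f_0}(0)=0$. Then $f_0=P_+f_0+\overline{P_+\overline{f_0}}$. It therefore suffices to show that every $f_0\in\NCH(\omega)$ with mean zero belongs to $\NCL(\omega,T)$.

\step{2}{Initial data of the potential}
For such an $f_0$, take $g$ as in~\eqref{eq-N}. It has mean zero, so $\gamma(x)=\iu\int_a^xg$ is a function in $W^{1,2}(\T)$ that vanishes on $J$. We have $n\widehat\gamma(n)=\widehat g(n)$, hence $|D|\gamma=P_+g-P_-g$. Set
\[
\Phi(t)=-\tfrac12S(t)\gamma+tS(t)P_-g.
\]
Then $\Phi\in X$, because $|n|t\eu^{-|n|t}$ is bounded. Moreover,
\[
\Phi(0)=-\tfrac12\gamma,\qquad\partial_t\Phi(0)=\tfrac12g,\qquad\partial_t\Phi(0)-|D|\Phi(0)=P_+g=f_0.
\]

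\step{3}{Localization}
The $n$th coefficient of $P_-\Phi$ is $(\frac1{2|n|}+t)\eu^{-|n|t}\widehat g(n)$ for $n<0$. By Parseval's identity and~\eqref{eq-N}, $\partial_t^2P_-\Phi$ and $\partial_x^2P_-\Phi$ belong to $L^2(\Cyl)$. On the other hand,
\[
\partial_t^2P_+\Phi=-\partial_x^2P_+\Phi=\tfrac\iu2\,\partial_xS(t)f_0 .
\]
Thus $\Delta\Phi\in L^2(\Cyl)$, and by~\eqref{eq-S2} both $\partial_t^2\Phi$ and $\partial_x^2\Phi$ are square integrable on $(0,\infty)\times J$. By~\eqref{eq-E}, $E\Phi\in X$ and $\Delta E\Phi\in L^2((0,T)\times\T)$. Hence
\[
\phi=\chi(t/T)\,(\Phi-E\Phi)
\]
is a potential in time $T$. Since $E\gamma=Eg=0$, it has the same initial value and initial derivative as $\Phi$. By Proposition~\ref{th-pot}, $\Delta\phi$ steers $f_0$ to $0$.
\end{proof}

\end{document}
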